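\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}

\title{Perfect State Transfer on Zhan's Circulant Graphs without Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhan found an infinite family of $4$-regular circulant graphs on which the arc-reversal Grover walk has perfect state transfer. We prove her theorem in a few lines from the definition of the walk, using neither eigenvalues nor Chebyshev polynomials. We also give a short, independent proof of her spectral characterization of perfect state transfer on regular graphs.
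\end{abstract}

\section{Introduction}
In the discrete quantum walk of Kendon \cite{Kendon}, a state lives on the arcs of a graph, and each step applies the Grover coin and then reverses the arcs. The main theorem of Zhan \cite[Theorem 6.1]{Zhan} says that if $\ell=a+b$ is odd, then on the circulant $X(\ints_{2\ell},\pm\{a,b\})$ this walk carries the uniform state at $0$ to the uniform state at $\ell$ in $2\ell$ steps. Her proof starts from the spectral theory of products of two reflections, due to Szegedy \cite{Szegedy} and Godsil. From it she computes the eigenprojections of the transition matrix, derives a spectral characterization of perfect state transfer \cite[Theorem 5.3]{Zhan}, and checks its conditions with the characters of $\ints_{2\ell}$.

Later work found a shorter route. Kubota and Segawa \cite{KS} showed by induction that the $k$-th power of the transition matrix, compressed to the vertices, is $T_k(A/d)$, where $A$ is the adjacency matrix, $d$ is the valency and $T_k$ is a Chebyshev polynomial. Kubota and Yoshino \cite{KY}, with a sign settled by Guo and Schmeits \cite{GS}, deduced that perfect state transfer from $u$ to $v$ at time $k$ is equivalent to $T_k(A/d)e_u=e_v$. This criterion underlies the classification of the circulants of valency at most four with perfect state transfer \cite{KY}, and its recent extension to all abelian Cayley graphs by Bhakta and Bhattacharjya \cite{BB}; both include Zhan's family. It gives the simplest earlier proof that we know. That proof still has three stages: the compression identity, the criterion, and the evaluation of $T_{2\ell}$ at the normalized adjacency matrix of the circulant.

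There is also a tradition of following the walk by hand. Lovett et al \cite{Lovett} built quantum wires from the fact that the Grover coin of order four moves two equal amplitudes onto the other two arcs. Ambainis et al \cite{APVW} explained oscillatory localization by the fact that the coin negates amplitudes that sum to zero. Bougroura \cite{Bougroura} combined these facts to split a state on a path with multiple edges into propagating and trapped parts. Kubota and Segawa \cite{KS} traced the transfer on $C_4$ arc by arc, but treated the octahedron, the smallest of Zhan's graphs, spectrally.

We show that these two known facts about the coin suffice for Zhan's theorem, so that all three stages can be dropped. Take the uniform states at $0$ and at $\ell$. Their sum travels around the graph and is back after $\ell$ steps, while their difference changes sign every two steps. Since $\ell$ is odd, $2\ell$ steps exchange the two states. The full proof is in Section~\ref{Sec_family}, and needs only the definitions in Section~\ref{Sec_model}. Although the circulants no longer depend on the spectral characterization, we prove that too, in Section~\ref{Sec_char}, using the same sum and difference. No earlier result on quantum walks is assumed.

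\section{The Walk}\label{Sec_model}
We use the model and the notion of transfer in \cite{Zhan}. Throughout, $X$ is a graph on $n$ vertices, regular of valency $d\ge1$ and not necessarily connected. An \textsl{arc} is an ordered pair $(u,v)$ of adjacent vertices, with \textsl{tail} $u$ and \textsl{head} $v$. Grouping the arcs by their tails identifies the complex functions on the arcs with $\cx^n\otimes\cx^d$.

Let $R$ be the permutation matrix that exchanges $(u,v)$ and $(v,u)$ for every edge, and put
\[G:=\frac2dJ-I,\qquad C:=I\otimes G,\qquad U:=RC,\]
where $J$ is the all-ones matrix. Thus $C$ applies the \textsl{Grover coin} $G$ to the $d$ arcs leaving each vertex, and $U$ is the \textsl{transition matrix}. Both $R$ and $C$ are real orthogonal matrices that square to $I$.

Write $\Out(u)=e_u\otimes\one$ for the characteristic vector of the arcs with tail $u$, and $\In(u)=R\Out(u)$ for that of the arcs with head $u$. For distinct vertices $u$ and $v$, there is \textsl{perfect state transfer} from $u$ to $v$ at time $k\ge1$ if
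\[U^k\Out(u)=e_v\otimes x\]
for some $x\in\cx^d$. We omit the normalizing factor $1/\sqrt d$, which plays no role.

\section{The Spectral Characterization}\label{Sec_char}
This section is not used in Section~\ref{Sec_family}. We first restate perfect state transfer as a pair of eigenvector equations. The argument that $x=\one$ is Zhan's \cite[Lemma 5.1]{Zhan}, and the time reversal by $C$ is also used in \cite{GS}.

\begin{lemma}\label{Lem_swap}
There is perfect state transfer from $u$ to $v$ at time $k$ if and only if $U^k$ fixes $\Out(u)+\Out(v)$ and negates $\Out(u)-\Out(v)$.
\end{lemma}
\begin{proof}
The condition says that $U^k$ exchanges $\Out(u)$ and $\Out(v)$, so it is sufficient. Conversely, let $U^k\Out(u)=e_v\otimes x$. As $U$ is real orthogonal and fixes the all-ones vector, $x$ is real and $\sum x_i=\sum x_i^2=d$. Hence $\sum(x_i-1)^2=0$, that is, $U^k\Out(u)=\Out(v)$. Now apply $C$, which fixes $\Out(u)$ and $\Out(v)$ and satisfies $CU=U^{-1}C$. We get $U^{-k}\Out(u)=\Out(v)$, so $U^k\Out(v)=\Out(u)$.
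\end{proof}

Let $N$ be the matrix whose column $u$ is $\Out(u)$. Its columns are independent, and the definitions give
\[CN=N,\qquad I+C=\frac2dNN^T,\qquad N^TRN=A.\]
The next identity is a form of the known spectral correspondence between $U$ and $A$ \cite{Szegedy,HKSS}. It takes the place of both the eigenprojections of $U$ and the Chebyshev recurrence.

\begin{lemma}\label{Lem_H}
If $H:=\frac d2(U+U^{-1})$, then $HN=NA$.
\end{lemma}
\begin{proof}
$HN=\frac d2(RC+CR)N=\frac d2(I+C)RN=NN^TRN=NA$.
\end{proof}

\begin{theorem}[Zhan]\label{Thm_char}
Let $E_\lambda$ denote the orthogonal projection onto the $\lambda$-eigenspace of $A$. There is perfect state transfer from $u$ to $v$ at time $k$ if and only if every eigenvalue $\lambda$ of $A$ satisfies these conditions:
\begin{enumerate}[(i)]
\item $E_\lambda e_u=\pm E_\lambda e_v$;
\item $\lambda=d\cos(j\pi/k)$ with $j$ an even integer, whenever $E_\lambda e_u=E_\lambda e_v\ne0$;
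\item $\lambda=d\cos(j\pi/k)$ with $j$ an odd integer, whenever $E_\lambda e_u=-E_\lambda e_v\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\Lambda_\pm:=\{d\cos(j\pi/k):j\in\ints,\ (-1)^j=\pm1\}$. For real $\theta$, we have $e^{ik\theta}=\pm1$ if and only if $d\cos\theta\in\Lambda_\pm$; in particular, $\Lambda_+$ and $\Lambda_-$ are disjoint. The unitary matrix $U$ has a basis of eigenvectors, and one with eigenvalue $e^{i\theta}$ is an eigenvector of $H$ with eigenvalue $d\cos\theta$. So $\ker(U^k\mp I)$ is the sum of the eigenspaces of $H$ with eigenvalues in $\Lambda_\pm$.

For $y\in\cx^n$, Lemma~\ref{Lem_H} shows that $Ny=\sum_\lambda NE_\lambda y$ is the decomposition of $Ny$ along the eigenspaces of $H$. As $N$ is injective, $U^kNy=\pm Ny$ if and only if $E_\lambda y=0$ for all $\lambda\notin\Lambda_\pm$. By Lemma~\ref{Lem_swap}, perfect state transfer is therefore equivalent to
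\[E_\lambda e_u=-E_\lambda e_v\ \text{ for }\lambda\notin\Lambda_+,
\qquad
E_\lambda e_u=E_\lambda e_v\ \text{ for }\lambda\notin\Lambda_-.\]
Since no $\lambda$ lies in both sets, this is a restatement of (i)--(iii).
\end{proof}

Both this proof and that of Lemma~\ref{Lem_swap} remain valid when $u=v$, which is the case of periodicity at a vertex.

\section{The Circulant Family}\label{Sec_family}
The graph $X(\ints_{2\ell},\pm\{a,b\})$ has vertex set $\ints_{2\ell}$, and $u$ is adjacent to $u\pm a$ and $u\pm b$. When $a+b=\ell$, these neighbors are
\begin{equation}\label{Eqn_nbrs}
u+a,\quad u+a+\ell,\qquad u-a,\quad u-a+\ell.
\end{equation}
For odd $\ell$ this is a simple $4$-regular graph, unless $\ell$ divides $a$; in that case there are loops, and we return to it after the proof. With $d=4$, the coin $G=\frac12J-I$ fixes $(1,1,1,1)$, exchanges $(1,1,0,0)$ and $(0,0,1,1)$, and negates every vector whose entries sum to zero.

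\begin{theorem}[Zhan]\label{Thm_circ}
Let $\ell$ be a positive odd integer, and let $a$ and $b$ be integers with $a+b=\ell$. Then $X(\ints_{2\ell},\pm\{a,b\})$ has perfect state transfer from $0$ to $\ell$ at time $2\ell$.
\end{theorem}
\begin{proof}
Put $\sigma:=\Out(0)+\Out(\ell)$ and $\delta:=\Out(0)-\Out(\ell)$.

For $j\in\ints$, let $P_j:=\{ja,\,ja+\ell\}$. By \eqref{Eqn_nbrs}, each vertex of $P_j$ has neighborhood $P_{j-1}\cup P_{j+1}$. Write $[j,j\pm1]$ for the characteristic vector of the four arcs from $P_j$ to $P_{j\pm1}$. Since the coin exchanges $(1,1,0,0)$ and $(0,0,1,1)$,
\begin{equation}\label{Eqn_sum}
[j,j\mp1]\ \xmapsto{\ C\ }\ [j,j\pm1]\ \xmapsto{\ R\ }\ [j\pm1,j].
\end{equation}
So $U$ adds $1$ to both indices of $[j,j-1]$, and subtracts $1$ from both indices of $[j,j+1]$. As $\sigma=[0,-1]+[0,1]$ and $P_{j+\ell}=P_j$, we have $U^\ell\sigma=\sigma$.

The vertices $0$ and $\ell$ have the same neighbors, so $\In(0)-\In(\ell)$ sums to zero over the arcs leaving any vertex, and $C$ negates it. Hence
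\begin{equation}\label{Eqn_diff}
\delta\ \xmapsto{\ U\ }\ \In(0)-\In(\ell)\ \xmapsto{\ U\ }\ -\delta.
\end{equation}
Since $\ell$ is odd,
\[2U^{2\ell}\Out(0)=U^{2\ell}(\sigma+\delta)=\sigma-\delta=2\Out(\ell).\qedhere\]
\end{proof}

Step \eqref{Eqn_sum} is the wire mechanism of \cite{Lovett}, with pairs of vertices in place of doubled edges. The fact that $0$ and $\ell$ have the same neighbors also appears in Zhan's proof, where it identifies the kernel of $A$.

If $\ell$ divides $a$ and loops are allowed, the theorem holds under either reading of $\pm\{a,b\}$. If it is a multiset, the four arcs leaving a vertex carry the labels $a,-b,-a,b$, and $R$ negates the label. The proof is then unchanged, with $[j,j+1]$ standing for the arcs that leave $P_j$ with label $a$ or $-b$, and $[j,j-1]$ for the other arcs that leave $P_j$. If it is the set $\{0,\ell\}$, then $d=2$ and $U$ permutes the arcs $(0,0),(\ell,0),(\ell,\ell),(0,\ell)$ cyclically in this order, so $U^{2\ell}\Out(0)=U^2\Out(0)=\Out(\ell)$.

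Equations \eqref{Eqn_sum} and \eqref{Eqn_diff} give the state at every time, and do not need the group to be cyclic. They therefore also yield the further $4$-regular examples of \cite{KY} and \cite{BB}, with their least transfer times.

\begin{corollary}\label{Cor_times}
Let $h$ be an element of order two in a finite abelian group, and let $a$ have order $m\ge3$ modulo $\{0,h\}$. The Cayley graph with connection set $\{\pm a,\pm a+h\}$ has perfect state transfer from $0$ to $v$ at time $k$ if and only if
\[v=h,\qquad m\mid k,\qquad k\equiv2\pmod 4.\]
\end{corollary}
\begin{proof}
Define $\sigma$, $\delta$ and $P_j$ with $h$ in place of $\ell$. Then \eqref{Eqn_sum} and \eqref{Eqn_diff} hold as before, and $P_i=P_j$ exactly when $m\mid i-j$. If $k$ is an even multiple of $m$, then
\[2U^k\Out(0)=\sigma+(-1)^{k/2}\delta,\]
which is $2\Out(h)$ for $k\equiv2\pmod4$ and $2\Out(0)$ otherwise.

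It remains to show that transfer from $0$ to $v$ forces $k$ to be an even multiple of $m$. Translation by $h$ commutes with $U$, so there is also transfer from $h$ to $v+h$ at time $k$. Thus $U^k\sigma$ and $U^k\delta$ are supported on arcs with tails in $\{v,v+h\}$. By \eqref{Eqn_diff}, the tails occurring in $U^k\delta$ are the four neighbors of $0$ if $k$ is odd, and the two vertices of $P_0$ if $k$ is even. So $k$ is even and $\{v,v+h\}=P_0$. By \eqref{Eqn_sum}, the tails occurring in $U^k\sigma$ form the set $P_k\cup P_{-k}$, so $m\mid k$.
\end{proof}

\section{Open Problems}
We have obtained perfect state transfer on Zhan's circulants by following two vectors. We close with two questions about how far this method reaches.

By \cite{BB}, every connected $4$-regular abelian Cayley graph with perfect state transfer is among those in Corollary~\ref{Cor_times}. We have not reproved this converse. Its proof, like that of the circulant case in \cite{KY}, uses algebraic integers.
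\begin{enumerate}[(i)]
\item Can the converse be proved by following the walk on the arcs?
\end{enumerate}

Equation \eqref{Eqn_diff} holds for any two vertices $u$ and $v$ of a regular graph that have the same neighbors. By Lemma~\ref{Lem_swap}, there is transfer between them at time $k$ exactly when $k\equiv2\pmod4$ and $U^k$ fixes $\Out(u)+\Out(v)$. In our graphs this sum must eventually return, because it remains the characteristic vector of a set of arcs.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item For which regular graphs, and which such pairs $u$ and $v$, is $U^k(\Out(u)+\Out(v))$ a $01$-vector for all $k$?
\end{enumerate}

\end{document}
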